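\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakg}{\mathfrak{g}}
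\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\nbar}{\overline{\mathfrak{n}}}
\newcommand{\Sch}{\mathbf{S}}
\newcommand{\td}{\,\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\grad}{grad}

\title{Restriction of all irreducible unitary representations of $O(1,N)$
to symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose the restriction of every irreducible unitary representation
of $O(1,n+1)$ to every subgroup $O(1,m+1)\times O(n-m)$, $0\le m<n$, with
all multiplicities. This includes the complementary series induced from an
arbitrary representation of $O(n)$, the cohomological representations with
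arbitrary coefficients, and the discrete series. The continuous spectrum is
governed by a finite-dimensional representation of $O(n-1)$. The
multiplicity spaces of the non-tempered components are built from skew Schur
functors of $\CC^{n-m}$. For $m=n-1$ the answer is an interlacing rule.
The proof resolves a unitary representation by Sobolev spaces on the sphere
$S^n$, using the Bernstein--Gelfand--Gelfand complex, and separates the
traces on $S^m$ from the contribution of the complement of $S^m$.

\medskip\noindent\emph{2020 MSC:} Primary 22E46; Secondary 22E47, 46E35.

\medskip\noindent\emph{Key words and phrases:} branching law, complementary
series, cohomological representation, discrete series, BGG complex, trace
theorem, Schur functor.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The restriction of an irreducible unitary representation to a reductive
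subgroup is a direct integral, and the branching problem asks for its spectrum
and its multiplicities. The unitary dual of $O(1,n+1)$ has long been known
\cite{Hir62,Thi74}, and its non-compact symmetric subgroups are the groups
$O(1,m+1)\times O(n-m)$. For the unitary principal series, Mackey theory turns
the branching problem into a Plancherel problem on an open orbit. The other
representations have a non-local inner product, so this reduction is not
available. M\"ollers and Oshima \cite{MO15} solved the problem for the unitary
constituents of the scalar principal series. Weiske \cite{Wei21} solved it, when
$m=n-1$, for those of the principal series on differential forms. Here we solve
it for the whole unitary dual and all $m$.

\bigskip

To state the result, fix $0\le m<n$ and put
\[
 d=n-m,\qquad G=O_+(1,n+1),\qquad G'=O_+(1,m+1),\qquad H=G'\times O(d),
\]
where $O_+$ is the subgroup preserving the forward light cone. Since
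$O(1,n+1)=G\times\{\pm1\}$ and $O(1,m+1)\times O(d)=H\times\{\pm1\}$, it is
enough to restrict from $G$ to $H$.

Irreducible representations of compact orthogonal groups are labelled by
partitions. We write $\ell(\sigma)$ for the number of rows of $\sigma$, and
$\tau\prec\sigma$ if $\sigma_1\ge\tau_1\ge\sigma_2\ge\tau_2\ge\cdots$. Let
$I(\sigma,\nu)$ be the principal series of $G$ induced from
$\sigma\in\widehat{O(n)}$ and $\nu\in\CC$. Up to tensoring with $\det$, every
irreducible unitary representation of $G$ is one of the following:
\begin{itemize}
\item a \emph{unitary principal series} $I(\sigma,\nu)$ with
 $\ell(\sigma)\le\frac n2$ and $\nu\in i\RR$;
\item a \emph{complementary series} $I(\sigma,\nu)$ with
 $0<\nu<\frac n2-\ell(\sigma)$;
\item a \emph{cohomological representation} $\Pi_\lambda$ with lowest
 $O(n+1)$-type $\lambda$, where $\ell(\lambda)\le\frac{n+1}2$.
\end{itemize}
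The representation $\Pi_\emptyset$ is trivial, and the $\Pi_\lambda$ with
$\ell(\lambda)=\frac{n+1}2$ form the discrete series. The corresponding
representations of $G'$ are written $I'(\tau,\nu)$ and $\Pi'_\eta$. For a
representation $U=\bigoplus\tau\boxtimes\kappa$ of $O(m)\times O(d)$ we put
$I_H(U,\nu)=\bigoplus I'(\tau,\nu)\boxtimes\kappa$. For representations $W$ of
$O(n-1)$ and $\sigma$ of $O(n)$ define
\begin{align*}
 \calC(W)&=\int_{i\RR_+}^\oplus
 I_H\Big(\Ind_{O(m)\times O(d-1)}^{O(m)\times O(d)}W,\ \nu\Big)\td\nu,\\
 \calD(\sigma)&=\bigoplus_{\ell(\eta)=\frac{m+1}2}\Pi'_\eta\boxtimes
 \Ind_{O(d-1)}^{O(d)}\Hom_{O(m+1)}(\Pi'_\eta,\sigma).
\end{align*}
Sums over $\ell(\eta)=\frac{m+1}2$ are empty if $m$ is even. For a partition
$\lambda$ with $j\ge1$ rows put
\[
 W_\lambda=\bigoplus_{\omega\prec\lambda,\ \ell(\omega)<j}\omega,\qquad
 \sigma_i=(\lambda_1,\dots,\lambda_i,\lambda_{i+2}-1,\dots,\lambda_j-1)
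 \quad(0\le i<j),
\]
regarded as representations of $O(n-1)$ and of $O(n)$, respectively. For a
weakly decreasing $\alpha\in\ZZ^j$ let $\Sch_{\lambda/\alpha}(\CC^d)$ be the skew
Schur functor (Appendix~\ref{app:Schur}). If $\ell(\tau)<j$, then $(\tau,c)$
stands for $(\tau_1,\dots,\tau_{j-1},c)$.

\begin{thm*}[see Theorems~\ref{thm:A} and \ref{thm:BC}]
Let $0\le m<n$. For the unitary principal series and the complementary series,
\begin{equation}\tag{A}\label{eq:A}
 I(\sigma,\nu)\big|_H\cong\calC(\sigma)\oplus\calD(\sigma)\oplus
 \bigoplus_{k\in\NN\cap[0,\Real\nu-\frac d2)}
 I_H\big(\sigma\otimes S^k(\CC^d),\ \nu-\tfrac d2-k\big).
\end{equation}
Let $1\le j=\ell(\lambda)\le\frac{n+1}2$. If $j\le\frac{m+1}2$, then
\begin{equation}\tag{B}\label{eq:B}
\begin{split}
 \Pi_\lambda\big|_H\cong\calC(W_\lambda)
 &\oplus\bigoplus_{\ell(\tau)=j}\Pi'_\tau\boxtimes\Sch_{\lambda/\tau}(\CC^d)\\
 &\oplus\bigoplus_{\ell(\tau)<j}\ \bigoplus_{k\in\NN\cap[0,\frac m2-j)}
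 I'\big(\tau,\tfrac m2-j-k\big)\boxtimes\Sch_{\lambda/(\tau,-k)}(\CC^d).
\end{split}
\end{equation}
If $j>\frac{m+1}2$, then
\begin{equation}\tag{C}\label{eq:C}
 \Pi_\lambda\big|_H\cong\calC(W_\lambda)\oplus
 \bigoplus_{\ell(\eta)=\frac{m+1}2}\Pi'_\eta\boxtimes R_{\lambda,\eta}.
\end{equation}
Here, with $s=\frac{m+1}2$ and $\eta^-=(\eta_1,\dots,\eta_{s-1})$, the
multiplicities of the $O(d)$-module $R_{\lambda,\eta}$ are given by
\begin{multline*}
 R_{\lambda,\eta}=\sum_{i=0}^{j-1}(-1)^{j-1-i}\Big(
 \Ind_{O(d-1)}^{O(d)}\Hom_{O(m+1)}(\Pi'_\eta,\sigma_i)\\
 +\Hom_{O(m)}\big(\eta^-\oplus(\eta^-\otimes\det),\sigma_i\big)\otimes
 S^{\lambda_{i+1}-\eta_s+s-i-1}(\CC^d)\Big).
\end{multline*}
\end{thm*}

All multiplicities are finite, and only finitely many representations of $G'$
occur discretely. The restriction of $\Pi_\lambda$ has non-tempered components
exactly when $\ell(\lambda)<\frac m2$. When $\ell(\lambda)=\frac m2$, the
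components $\Pi'_\tau$ in \eqref{eq:B} are tempered but not square integrable.
For $m=n-1$ the formulas become multiplicity-free interlacing rules
(Corollary~\ref{cor:codim1}). The theorem determines the restriction up to
unitary equivalence. We do not compute Plancherel densities for explicit
intertwining operators, as is done in the cases of \cite{MO15,Wei21}, and we do
not treat covering groups.

The proof takes place on the sphere $S^n$, where $H$ has the two orbits $S^m$
and $X=S^n\setminus S^m$. In Section~\ref{sec:model} we realize the
complementary series on Sobolev spaces and resolve $\Pi_\lambda$ by such spaces.
In Section~\ref{sec:reduction} each Sobolev space is separated into traces on
$S^m$ and a part comparable to $L^2(X)$, which gives \eqref{eq:A}. The spaces in
the resolution of $\Pi_\lambda$ are not unitary representations, so their
spectra cannot simply be subtracted. We obtain the continuous spectrum in
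Section~\ref{sec:continuous} from a homotopy formula on $X$. In
Section~\ref{sec:discrete} we count the discrete series by an Euler
characteristic, and the other discrete components by singular vectors in a
highest weight module.

\bigskip

The earlier results closest to ours are the following.
\begin{itemize}
\item The main theorem of \cite{MO15} consists of \eqref{eq:A} for trivial
 $\sigma$ and \eqref{eq:B} for $\lambda$ with one row. The parameter called
 $\sigma$ there is our $2\nu$.
\item For $m=n-1$, Weiske \cite{Wei21} proved the cases $\sigma=(1^p)$,
 $\lambda=(1^p)$ and $\ell(\lambda)=1$ by analytic continuation of a Plancherel
 formula. His proof uses the symmetry breaking operators of Kobayashi--Speh
 \cite{KS18}.
\item The idea of splitting off complementary series by a trace theorem is due
 to Neretin; see \cite{NO95}. In \cite[Section 8]{Ner18} he combines it with a
 comparison on the open orbit to recover Boyer's decomposition of the spherical
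 complementary series for $m=n-1$. Our proof of \eqref{eq:A} extends that
 argument to vector bundles and to all $m$.
\item Discrete components were constructed by Speh--Venkataramana \cite{SV11},
 Kobayashi--Speh \cite[Chapter 15]{KS15} and Speh--Zhang \cite{SZ16}. Kobayashi
 \cite{Kob21} found the discrete spectrum for the representations of $O(p,q)$
 attached to minimal elliptic orbits.
\item Harris--He--\'Olafsson \cite{HHO} studied the continuous spectrum and the
 finiteness of multiplicities in restrictions of discrete series.
 Liu--Oshima--Yu \cite{LOY} decomposed all irreducible unitary representations of
 $\mathrm{Spin}(N,1)$ under a minimal parabolic subgroup.
\end{itemize}

\paragraph{Notation.} $\NN=\{0,1,2,\dots\}$ and $\RR_+=(0,\infty)$. The symmetric
power $S^k$ is zero for $k<0$. We write $L^2_\nu$ for the Sobolev space of order
$\nu$, and $U^\infty$ for the $H$-smooth vectors of a representation $U$. A
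unitarizable representation and its completion have the same name.

\section{Sobolev model of the unitary representations}\label{sec:model}

This section collects the known facts that we use and identifies the unitary
norms with Sobolev norms.

\subsection{Subgroups and decompositions}

The group $G$ acts conformally on the unit sphere
$S^n\subset\RR^{m+1}\times\RR^d$, with isometry group $K=O(n+1)$. The subgroup $H$
is the stabilizer of $S^m=S^n\cap\RR^{m+1}$. Put $K'=O(m+1)$.

Fix $o\in S^m$ and let $P=MAN$ be its stabilizer in $G$, so that $M=O(n)$.
Stereographic projection identifies $S^n\setminus\{o\}$ with $\RR^m\times\RR^d$
and $S^m\setminus\{o\}$ with $\RR^m\times\{0\}$. In this chart $N$ acts by
translations and $A$ by dilations. We have $H\cap P=(O(m)\times O(d))AN'$, where
$N'\cong\RR^m$. Let $\frakn'\subset\frakn$ be the Lie algebras of $N'\subset N$,
and $\nbar'\subset\nbar$ the opposite ones.

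The irreducible representations of $O(p)$ are self-dual. They correspond to the
partitions whose first two columns have total length at most $p$. Tensoring with
$\det$ changes the length $\ell$ of the first column to $p-\ell$. The restriction
of $\sigma$ to $O(p-1)$ is the multiplicity-free sum of those
$\tau\in\widehat{O(p-1)}$ with $\tau\prec\sigma$. In particular,
\begin{equation}\label{eq:rows}
 \tau\text{ occurs in }\sigma|_{O(q)},\ q\le p
 \quad\Longrightarrow\quad\ell(\tau)\le\ell(\sigma).
\end{equation}

\subsection{Principal series and the unitary dual}

Let $I(\sigma,\nu)$ be the space of smooth sections of the bundle on $S^n$
associated with $\sigma$ and the orthonormal frame bundle. An element $g\in G$
acts by pull-back along $g^{-1}$, using the orthogonal part of the differential,
followed by multiplication with the power $\frac n2-\nu$ of the conformal factor
of $g^{-1}$. The $K$-types are the $\mu\succ\sigma$, each with multiplicity one.

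For the following see \cite{Hir62,Thi74,Col85}, and \cite{KS18} for the passage
to disconnected groups.

\begin{fact}\label{fact:dual}
\begin{enumerate}
\item For $\nu\in i\RR$ the representation $I(\sigma,\nu)$ is unitary for the
 $L^2$-norm. It is irreducible unless $\nu=0$ and $\ell(\sigma)=\frac n2$. For
 $0<\nu<\frac n2-\ell(\sigma)$ it is irreducible and unitarizable.
\item For $\nu>0$ it has a unique irreducible subrepresentation $J(\sigma,\nu)$,
 which determines $(\sigma,\nu)$. The $J(\sigma,\nu)$ are exactly the
 non-tempered irreducible admissible representations.
\item For $j=\ell(\lambda)\le\frac{n+1}2$ there is an irreducible unitary
 representation $\Pi_\lambda$ whose $K$-types are the $\mu\succ\lambda$ with
 $\ell(\mu)=j$. If $j<\frac n2$, then $\Pi_\lambda=J(\lambda,\frac n2-j)$. If
 $j=\frac n2$, then $I(\lambda,0)=\Pi_\lambda\oplus(\Pi_\lambda\otimes\det)$. The
 $\Pi_\lambda$ with $j=\frac{n+1}2$ are the discrete series.
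\item Up to tensoring with $\det$, the irreducible representations in (i) and
 (iii) exhaust the unitary dual.
\item Let $\nu>0$. Up to tensoring with $\det$, a tempered composition factor of
 $I(\sigma,\nu)$ is a $\Pi_\lambda$ with $j\in\{\frac n2,\frac{n+1}2\}$. For
 $j=\frac{n+1}2$ the representation $\Pi_\lambda$ occurs if and only if
 $\nu=\lambda_j-\frac12$ and $\sigma\in\{\lambda^-,\lambda^-\otimes\det\}$, where
 $\lambda^-=(\lambda_1,\dots,\lambda_{j-1})$. It then occurs once.
\end{enumerate}
\end{fact}

These statements apply to $G'$ when $m\ge1$. For $m=0$ the representations
$I'(\emptyset,\nu)$ are two-dimensional, and they have no unitarizable subquotient
when $\nu>0$.

\subsection{The BGG complex}

The functionals on $I(\sigma,\nu)$ that depend only on a finite jet at $o$ form a
generalized Verma module $\calM(\sigma,\nu)\cong\calU(\nbar)\otimes\sigma$. We say
that its subspace $S^k(\nbar)\otimes\sigma$ has \emph{weight} $\nu-k$. The weight
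exceeds by $\frac n2$ the eigenvalue of the grading element of the Lie algebra of
$A$.

We use the duality between differential operators and singular vectors
\cite{KP16}. Evaluation at $o$ identifies the $H$-equivariant differential
operators $I(\sigma,\nu)\to I_H(\tau\boxtimes\kappa,t)$ with the
$O(m)\times O(d)$-maps from $\tau\boxtimes\kappa$ to the $\frakn'$-invariants of
weight $t+\frac d2$ in $\calM(\sigma,\nu)$. In the same way, $\frakn$-invariants of
type $\sigma'$ and weight $w$ give $G$-equivariant differential operators into
$I(\sigma',w)$.

Let $1\le j=\ell(\lambda)\le\frac{n+1}2$, and let $F$ be the finite-dimensional
tensor representation of $G$ with partition $(\lambda_1-1,\dots,\lambda_j-1)$. For
the next statement see \cite{Lep77,CSS01}, and \cite{Col85,KS18} for part (iii).

\begin{fact}\label{fact:BGG}
There are principal series $I_i=I(\sigma_i,\nu_i)$, $0\le i\le n$, and
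$G$-equivariant differential operators $\delta_i:I_i\to I_{i+1}$ with the
following properties.
\begin{enumerate}
\item The sequence $0\to F\to I_0\to\cdots\to I_n$ is exact. The transposed
 sequence $0\to\calM_n\to\cdots\to\calM_0\to F^*\to0$ of generalized Verma modules
 is exact at $o$, and hence at every point of $S^n$.
\item For $i<j$ the partition $\sigma_i$ is the one given in the introduction, and
 \[\nu_i=\lambda_{i+1}+\tfrac n2-i-1>0.\]
 If $j\le\frac n2$, then $(\sigma_j,\nu_j)=(\lambda,\frac n2-j)$. If
 $j=\frac{n+1}2$, then $\nu_j=-\nu_{j-1}<0$.
\item $I_{j-1}/\ker\delta_{j-1}\cong\Pi_\lambda$.
\end{enumerate}
\end{fact}

\subsection{The Sobolev picture}

For real $\nu$ let $\calI(\sigma,\nu)$ be the completion of $I(\sigma,\nu)$ in
$L^2_\nu(S^n,\sigma)$. It is a continuous representation of $G$ on a Hilbert
space. Define $\calI_H(U,\nu)$ on $S^m$ in the same way.

\begin{lem}\label{lem:norm}
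Let $\nu\in\RR$ and let $U$ be a subquotient of the $(\frakg,K)$-module of
$I(\sigma,\nu)$. Up to equivalence, the norm induced on $U$ by $\calI(\sigma,\nu)$
depends only on the isomorphism class of $U$. If $U$ is unitarizable, it is
equivalent to the unitary norm.
\end{lem}

\begin{proof}
We use the spectrum generating formula of \cite{BOO96}. Let $\fraks$ be the Cartan
complement of the Lie algebra of $K$, and let $\Delta=\nabla^*\nabla$. An element
$Y\in\fraks$ corresponds to the gradient field of a linear function $\omega$ on
$S^n$. The Hessian of $\omega$ is $-\omega$ times the metric, so $Y$ acts by
\[
 \nabla_{\grad\omega}-\big(\tfrac n2-\nu\big)\omega
 =\nu\omega-\tfrac12[\Delta,\omega].
\]
The $K$-types $\mu\succ\sigma$ form finitely many strings along which only $\mu_1$
varies. Put $\mu^+=(\mu_1+1,\mu_2,\dots)$ and $x=\mu_1+\frac n2$. The operator
$\Delta$ is the Casimir operator of $K$ up to an additive constant, so its
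eigenvalue increases by $2x$ from $\mu$ to $\mu^+$. Hence the components of $Y$
between these two $K$-types are
\[
 Y_{\mu^+\mu}=(\nu-x)\,\omega_{\mu^+\mu},\qquad
 Y_{\mu\mu^+}=(\nu+x)\,(\omega_{\mu^+\mu})^*,
\]
where the adjoint is taken in $L^2$. For large $\mu_1$ some $\omega_{\mu^+\mu}$ is
non-zero, because the product of a highest weight vector with the complex linear
function of highest weight is a non-zero highest weight vector. So for large
$\mu_1$ the module $U$ contains $\mu$ if and only if it contains $\mu^+$.

Call a $K$-invariant inner product on $U$ \emph{balanced} if $Y_{\mu^+\mu}$ and
$-Y_{\mu\mu^+}$ are adjoint for all $Y\in\fraks$ and all but finitely many $\mu$.
This notion is intrinsic to $U$, and a unitary inner product is balanced. Any
$K$-invariant inner product is $b(\mu)$ times the $L^2$-product on the $K$-type
$\mu$. It is balanced if and only if
\[
 \frac{b(\mu^+)}{b(\mu)}=\frac{x+\nu}{x-\nu}
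\]
for all large $\mu_1$. Thus balanced inner products exist, and each satisfies
$b(\mu)\asymp\mu_1^{2\nu}$ as $\mu_1\to\infty$. So each is equivalent to the one
induced by $L^2_\nu$.
\end{proof}

Put $\calI_i=\calI(\sigma_i,\nu_i)$. Applying the lemma to the isomorphisms
$I_i/\ker\delta_i\cong\delta_iI_i$ and to Fact~\ref{fact:BGG}~(iii) gives:

\begin{cor}\label{cor:resolution}
There is an exact sequence of Hilbert spaces and bounded $G$-maps
\[
 0\to F\to\calI_0\xrightarrow{\delta_0}\cdots\xrightarrow{\delta_{j-2}}
 \calI_{j-1}\xrightarrow{\ q\ }\Pi_\lambda\to0 .
\]
The kernel of $q$ is the closure of $\ker\delta_{j-1}\subset I_{j-1}$.
\end{cor}

\section{Reduction to the open orbit}\label{sec:reduction}

Let $X=S^n\setminus S^m$, and let $\theta(x,y)=|y|$ for
$(x,y)\in S^n\subset\RR^{m+1}\times\RR^d$. The round metric multiplied by
$\theta^{-2}$ is $H$-invariant. It makes $X$ the product of the hyperbolic space
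of dimension $m+1$ with $S^{d-1}$. Thus
\[
 X=H/L,\qquad L=O(m+1)\times O(d-1)\subset O(n).
\]
Multiplication by $\theta^{\frac n2-\nu}$ identifies the bundle of
$I(\sigma,\nu)$ over $X$ with $H\times_L\sigma$. We make this identification from
now on. The $L^2$-space of this bundle is
\begin{equation}\label{eq:Plancherel}
 L^2(X,\sigma)=\Ind_L^H\sigma\cong\calC(\sigma)\oplus\calD(\sigma).
\end{equation}
Indeed, $L$ is compact, so by the Plancherel theorem for $G'$ \cite{Kna86} the
spectrum consists of the $I'(\tau,\nu)\boxtimes\kappa$ with $\nu\in i\RR_+$, with
Lebesgue measure class, and of the discrete series. A representation $\rho$ has
multiplicity $\dim\Hom_L(\rho,\sigma)$, and
$I'(\tau,\nu)|_{K'}=\Ind_{O(m)}^{O(m+1)}\tau$.

For even $r\ge0$ let $L^2_r(X,\sigma)$ be the Sobolev space of the invariant
metric. It is a unitary representation of $H$ in which $C_c^\infty(X,\sigma)$ is
dense, and $(1+\nabla^*\nabla)^{r/2}$ maps it isomorphically onto $L^2(X,\sigma)$.
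Up to an invariant bundle endomorphism, $\nabla^*\nabla$ is the action of a
combination of the Casimir elements of $G'$ and $O(d)$. Therefore
\begin{equation}\label{eq:smooth}
 L^2_r(X,\sigma)^\infty=L^2(X,\sigma)^\infty .
\end{equation}

For $\nu>0$ let $\calI^0(\sigma,\nu)$ be the closure of $C_c^\infty(X,\sigma)$ in
$\calI(\sigma,\nu)$, and put $Q(\sigma,\nu)=\calI(\sigma,\nu)/\calI^0(\sigma,\nu)$.

\begin{lem}\label{lem:trace}
The representation $Q(\sigma,\nu)$ has a finite filtration by closed $H$-invariant
subspaces with successive quotients
\[
 \calI_H\big(\sigma\otimes S^k(\CC^d),\ \nu-\tfrac d2-k\big),\qquad
 k\in\NN\cap[0,\nu-\tfrac d2).
\]
\end{lem}

\begin{proof}
Filter $\calI(\sigma,\nu)$ by the order of vanishing along $S^m$. On sections whose
derivatives of order less than $k$ vanish on $S^m$, the $k$-th normal derivative
is a well-defined section of $\sigma\otimes S^k(\CC^d)$ over $S^m$. It transforms
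with the power
\[
 \tfrac n2-\nu+k=\tfrac m2-\big(\nu-\tfrac d2-k\big)
\]
of the conformal factor. By Fact~\ref{fact:trace} and a partition of unity, it is
bounded and surjective onto the stated Sobolev space, and the last step of the
filtration is $\calI^0(\sigma,\nu)$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\nu>0$ and let $r>\nu$ be even.
\begin{enumerate}
\item The identity on $C_c^\infty(X,\sigma)$ extends to a bounded injective
 $H$-map $T:L^2_r(X,\sigma)\to\calI^0(\sigma,\nu)$ with dense image.
\item If $\nu-\frac d2\notin\NN$, then
 $\calI^0(\sigma,\nu)^\infty=L^2(X,\sigma)^\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The connections of the two metrics differ by a tensor whose $k$-th derivatives in
the round metric are $O(\theta^{-1-k})$. So, in terms of the round metric,
\[
 \|u\|_{L^2_r(X)}^2\asymp\sum_{k\le r}\int_{S^n}\theta^{2(k-\nu)}|\nabla^ku|^2 .
\]
For $u\in C_c^\infty(X,\sigma)$, a dyadic partition of unity gives
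$u=\sum_{a\ge0}u_a$ with $\theta\asymp2^{-a}$ on the support of $u_a$. The numbers
$c_a=\|u_a\|_{L^2_r(X)}$ satisfy $\sum c_a^2\lesssim\|u\|^2_{L^2_r(X)}$, and
\[
 \|u_a\|_{L^2(S^n)}\lesssim2^{-a\nu}c_a,\qquad
 \|u_a\|_{L^2_r(S^n)}\lesssim2^{a(r-\nu)}c_a .
\]
Let $E_b$ be the spectral projection of $(1+\Delta)^{1/2}$ on $S^n$ for the
interval $[2^b,2^{b+1})$. Then
\[
 2^{b\nu}\|E_bu_a\|_{L^2(S^n)}\lesssim
 \min\big(2^{(b-a)\nu},2^{(a-b)(r-\nu)}\big)\,c_a .
\]
Young's inequality gives $\|u\|_{L^2_\nu(S^n)}\lesssim\|u\|_{L^2_r(X)}$. The
extension is injective because both spaces embed into $L^2_{\rm loc}(X)$. This
proves (i).

If $\nu-\frac d2\notin\NN$, apply Lemma~\ref{lem:Hardy} in the normal variables of
local charts. It gives $\int\theta^{-2\nu}|u|^2\lesssim\|u\|^2_{L^2_\nu(S^n)}$ for
$u\in C_c^\infty(X,\sigma)$. We obtain continuous inclusions
$L^2_r(X,\sigma)\subset\calI^0(\sigma,\nu)\subset L^2(X,\sigma)$, and (ii) follows
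from \eqref{eq:smooth}.
\end{proof}

We shall repeatedly use the following consequence of the polar decomposition. If
$B:U\to U'$ is a bounded intertwining operator with dense image between unitary
representations, then
\begin{equation}\label{eq:polar}
 U\cong\ker B\oplus U'.
\end{equation}

\begin{thm}\label{thm:A}
Formula \eqref{eq:A} holds for $\nu\in i\RR$ and for $0<\nu<\frac n2-\ell(\sigma)$.
\end{thm}

\begin{proof}
For $\nu\in i\RR$ the restriction is $L^2(X,\sigma)$, and \eqref{eq:A} is
\eqref{eq:Plancherel}. Let $0<\nu<\frac n2-\ell(\sigma)$. By Lemma~\ref{lem:norm}
the Hilbert space of the complementary series is $\calI(\sigma,\nu)$ with an
equivalent norm. By unitarity it is the direct sum of $\calI^0(\sigma,\nu)$ and the
quotients in Lemma~\ref{lem:trace}. These quotients are sums of complementary
series, since $0<\nu-\frac d2-k<\frac m2-\ell(\tau)$ for every $O(m)$-type $\tau$
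of $\sigma$, by \eqref{eq:rows}. Finally, Lemma~\ref{lem:compare}~(i) and
\eqref{eq:polar} give
$\calI^0(\sigma,\nu)\cong L^2_r(X,\sigma)\cong L^2(X,\sigma)$.
\end{proof}

\section{Spectral decomposition of the BGG complex on the open orbit}
\label{sec:continuous}

From now on $1\le j=\ell(\lambda)\le\frac{n+1}2$ and $\Pi=\Pi_\lambda$. For $i<j$
write $\calI_i^0=\calI^0(\sigma_i,\nu_i)$ and $Q_i=Q(\sigma_i,\nu_i)$. Let $\Pi^0$
be the closure of $q(\calI^0_{j-1})$ and let $\Pi^1$ be its orthogonal complement:
\[
 \Pi|_H=\Pi^0\oplus\Pi^1 .
\]
The representation $\Pi^1$ is a quotient of $Q_{j-1}$. By Lemma~\ref{lem:trace} it
is a finite sum of irreducible representations. This section deals with $\Pi^0$.

Let $\Omega$ be the Casimir element of $G'$. Choose a non-zero real polynomial
$\beta$ such that $\beta(\Omega)$ annihilates $F$.

\begin{lem}\label{lem:homotopy}
There are $H$-invariant differential operators $h_i$ on $X$, from sections of
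$\sigma_i$ to sections of $\sigma_{i-1}$, such that
\[
 \beta(\Omega)=\delta_{i-1}h_i+h_{i+1}\delta_i\qquad\text{on }C^\infty(X,\sigma_i).
\]
Here $h_0=0$.
\end{lem}

\begin{proof}
Consider the modules $\calM_i$ at the base point of $X=H/L$. Since the orbit is
open, $\calM_i\cong\calU(\frakh)\otimes_{\calU(\frakl)}\sigma_i$. Since $L$ is
compact, this is a projective $(\frakh,L)$-module. Thus $\calM_\bullet$ is a
projective resolution of $F^*$, by Fact~\ref{fact:BGG}~(i). The chain map
$\beta(\Omega)$ lifts the zero endomorphism of $F^*$, so it is null-homotopic. The
transposes of $(\frakh,L)$-maps between such modules are invariant differential
operators on $H/L$.
\end{proof}

\begin{lem}\label{lem:telescope}
There are $O(n-1)$-modules $W_0=0,W_1,\dots,W_j=W_\lambda$ such that
$\sigma_i|_{O(n-1)}\cong W_i\oplus W_{i+1}$ for $0\le i<j$.
\end{lem}

\begin{proof}
For $1\le i\le j$ let $W_i$ be the sum of all $\omega$ with $\ell(\omega)<j$ and
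\[
 \lambda_a\ge\omega_a\ge\lambda_{a+1}\quad(a<i),\qquad
 \lambda_{a+1}-1\ge\omega_a\ge\lambda_{a+2}-1\quad(i\le a<j).
\]
All these partitions have at most $\frac{n-1}2$ rows. The constituents of
$\sigma_0$ form $W_1$. For $i\ge1$, the $\omega\prec\sigma_i$ with
$\omega_i<\lambda_{i+1}$ form $W_i$, and the others form $W_{i+1}$.
\end{proof}

\begin{prop}\label{prop:continuous}
The representation $\Pi^0$ is the direct sum of $\calC(W_\lambda)$ and a
subrepresentation of $\calD(\sigma_{j-1})$.
\end{prop}

\begin{proof}
Choose even integers $r_i>\nu_i$, $0\le i<j$, decreasing so fast that
$\delta_i:L^2_{r_i}(X,\sigma_i)\to L^2_{r_{i+1}}(X,\sigma_{i+1})$ is bounded for
$i\le j-2$. Let $\calW_i\cong\calC(\sigma_i)$ be the continuous part of
$L^2_{r_i}(X,\sigma_i)$ in \eqref{eq:Plancherel}. Let $\calZ_i$ be the closed
subspace of those $u\in\calW_i$ with $\delta_iu=0$ on $X$.

Bounded intertwining operators respect the splitting into continuous and discrete
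parts. Hence $\delta_{i-1}\calW_{i-1}\subset\calZ_i$, and by \eqref{eq:smooth} also
$h_i\calW_i^\infty\subset\calW_{i-1}^\infty$. Lemma~\ref{lem:homotopy} now gives
\[
 \beta(\Omega)\calZ_i^\infty\subset\delta_{i-1}\calW_{i-1}.
\]
The operator $\beta(\Omega)$ is essentially self-adjoint on $\calZ_i^\infty$. Its
closure is injective, because $\Omega$ has no eigenvectors in $\calC(\sigma_i)$. So
the left hand side is dense in $\calZ_i$. Therefore $\calZ_0=0$, and
$\delta_{i-1}\calW_{i-1}$ is dense in $\calZ_i$ for $1\le i<j$. By
\eqref{eq:polar},
\begin{equation}\label{eq:WZ}
 \calW_i\cong\calZ_i\oplus\calZ_{i+1}\qquad(0\le i\le j-2).
\end{equation}

By Lemma~\ref{lem:compare}~(i) the map
$qT:L^2_{r_{j-1}}(X,\sigma_{j-1})\to\Pi^0$ has dense image. So $\Pi^0$ is
isomorphic to the orthogonal complement of $\ker qT$. We claim that
\[
 \calW_{j-1}\cap\ker qT=\calZ_{j-1}.
\]
If $qTu=0$, then $\delta_{j-1}Tu=0$ on $S^n$, and in particular on $X$. The reverse
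inclusion is trivial for $j=1$. For $j\ge2$ we have $T\delta_{j-2}=\delta_{j-2}T$
by the density of $C_c^\infty(X)$, and $q\delta_{j-2}=0$. So $qT$ vanishes on the
dense subspace $\delta_{j-2}\calW_{j-2}$ of $\calZ_{j-1}$. This proves the claim.

Hence the discrete part of $\Pi^0$ embeds into $\calD(\sigma_{j-1})$, and its
continuous part $\calZ_j$ satisfies \eqref{eq:WZ} with $i=j-1$. All multiplicity
functions in \eqref{eq:WZ} are finite. By induction and Lemma~\ref{lem:telescope},
$\calZ_i\cong\calC(W_i)$ for $0\le i\le j$.
\end{proof}

\section{The discrete spectrum and the branching law}\label{sec:discrete}

\subsection{Singular vectors}

Take the modules $\calM_i$ at $o$, put $\calM_{-1}=F^*$, and let
\[
 V=\ker(\calM_{j-1}\to\calM_{j-2})\cong\operatorname{coker}(\calM_{j+1}\to\calM_j).
\]
An element of $\calM_{j-1}$ lies in $V$ if and only if it vanishes on
$\ker\delta_{j-1}$. The weights of $V$ lie in $\nu_j-\NN$. Let $V_w$ be the
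subspace of weight $w$, and $V_w^{\frakn'}$ its subspace of $\frakn'$-invariants.

\begin{prop}\label{prop:singular}
Let $t\ge0$. Evaluation at $o$ gives an injective map
\[
 \Hom_H\big(\Pi^1,\calI_H(\tau\boxtimes\kappa,t)\big)\to
 \Hom_{O(m)\times O(d)}\big(\tau\boxtimes\kappa,V^{\frakn'}_{t+d/2}\big).
\]
It is bijective if $t>0$, and also if $t=0$ and $\ell(\tau)\ge j$.
\end{prop}

\begin{proof}
Write $\nu=\nu_{j-1}$. Compose a bounded $H$-map on $\Pi^1$ with the projection
$\calI_{j-1}\to\Pi^1$. The composite maps smooth sections continuously to smooth
sections. Evaluating at $o$, we get an $(H\cap P)$-equivariant vector-valued
distribution $\varphi$ on $S^n$, which determines the map. It vanishes on the
smooth sections in $\calI^0_{j-1}$. So it is supported in $S^m$ and involves only
normal derivatives of order less than $\nu-\frac d2$.

On $S^n\setminus\{o\}=\RR^m\times\RR^d$, invariance under $N'$ forces
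\[
 \varphi(u)=\sum_{|\alpha|<\nu-\frac d2}c_\alpha\int_{\RR^m}\partial_y^\alpha u(x,0)\td x
\]
with constant linear maps $c_\alpha$. The dilation
$u(z)\mapsto a^{\frac n2-\nu}u(az)$ multiplies the term $\alpha$ by
$a^{\frac n2-\nu+|\alpha|-m}$. It multiplies the value at $o$ of a section of
$I_H(\tau\boxtimes\kappa,t)$ by $a^{t-\frac m2}$. So $c_\alpha\ne0$ would give
$t=|\alpha|+\frac d2-\nu<0$. Hence $\varphi$ is supported at $o$. It vanishes on
$\ker\delta_{j-1}$, so it defines a map
$\tau\boxtimes\kappa\to V^{\frakn'}_{t+d/2}$.

Conversely, such a map gives an $H$-equivariant differential operator
$\Phi:I_{j-1}\to I_H(\tau\boxtimes\kappa,t)$ of order $\nu-\frac d2-t$. It vanishes
on $\ker\delta_{j-1}$ and on $C_c^\infty(X)$. Suppose that $\Phi$ involves only
normal derivatives of order less than $\nu-\frac d2$. Then it is bounded from
$L^2_\nu(S^n)$ to $L^2_t(S^m)$ by Fact~\ref{fact:trace}, and so it factors through
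$\Pi/\Pi^0\cong\Pi^1$.

The assumption on normal derivatives is automatic for $t>0$. For $t=0$ we have to
exclude the purely normal term of order $\nu-\frac d2$. At $o$ this term is an
equivariant map
$\tau\boxtimes\kappa\to\sigma_{j-1}\otimes S^{\nu-d/2}(\CC^d)$. It is zero if
$\ell(\tau)\ge j$, by \eqref{eq:rows}.
\end{proof}

\begin{prop}\label{prop:Vk}
Let $j\le\frac m2$. As representations of $O(m)\times O(d)$,
\begin{align*}
 V^{\frakn'}_{\nu_j}&\cong\bigoplus_{\ell(\tau)\le j}
   \tau\boxtimes\Sch_{\lambda/\tau}(\CC^d),\\
 V^{\frakn'}_{\nu_j-k}&\cong\bigoplus_{\ell(\tau)<j}
   \tau\boxtimes\Sch_{\lambda/(\tau,-k)}(\CC^d)\qquad(1\le k<\tfrac m2-j).
\end{align*}
\end{prop}

\begin{proof}
The top weight space $V_{\nu_j}$ is $\lambda$, so the first formula is
\eqref{eq:Littlewood}. Let $1\le k<\frac m2-j$ and put $w=\nu_j-k$. Then $w>0$ and
$\Pi=J(\lambda,\nu_j)$.

As a quotient of $\calM_j$, the module $V$ carries an $M$-invariant contravariant
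form. For this form $\frakn'$ and $\nbar'$ are adjoint, distinct weights are
orthogonal, and $V_{\nu_j}$ is non-degenerate. We claim that its radical has no
positive weight. Otherwise the highest weight $w'$ of the radical satisfies
$0<w'<\nu_j$, and the vectors of that weight in the radical are
$\frakn$-invariant. They give a non-zero $G$-map $I_{j-1}\to I(\sigma',w')$, for
some $\sigma'$, that vanishes on $\ker\delta_{j-1}$. Then $\Pi\cong J(\sigma',w')$,
which contradicts Fact~\ref{fact:dual}~(ii).

Thus the form is non-degenerate on $V_w$ and $V_{w+1}$, and $V_w^{\frakn'}$ is the
orthogonal complement of $\nbar'V_{w+1}$ in $V_w$. It follows that
\[
 V_w^{\frakn'}\cong(V/\nbar'V)_w .
\]

Each $\calM_i$ is free over $\calU(\nbar')$. So the complex with terms
\[
 \overline{\calM}_i=\calM_i/\nbar'\calM_i\cong\sigma_i\otimes S(\CC^d)
\]
computes the homology $H_\bullet(\nbar',F^*)$, and $V/\nbar'V$ is the cokernel of
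$\overline{\calM}_{j+1}\to\overline{\calM}_j$. By Kostant's theorem \cite{Kos61},
an irreducible $\frakg'$-summand of $F^*$ with highest weight $(f_1,f_2,\dots)$ has
its homology of degree $i<\frac m2$ in the single weight $f_{i+1}+\frac n2-i$, and
$f_{i+1}\ge0$. For $i\le j$ this weight is at least $\nu_j>w$. Hence the sequence
\[
 0\to(V/\nbar'V)_w\to(\overline{\calM}_{j-1})_w\to\cdots\to(\overline{\calM}_0)_w\to0
\]
is exact, and
\[
 V_w^{\frakn'}=\sum_{i=0}^{j-1}(-1)^{j-1-i}\,
 \sigma_i\otimes S^{\lambda_{i+1}+j+k-i-1}(\CC^d).
\]
By \eqref{eq:rows} only $O(m)$-types with fewer than $j$ rows occur. Now apply
\eqref{eq:Laplace} with $c=-k$.
\end{proof}

\begin{prop}\label{prop:nonDS}
The sum of those irreducible components of $\Pi^1$ that do not belong to the
discrete series of $H$ is zero if $j>\frac m2$. If $j\le\frac m2$, it is the
discrete part of the right hand side of \eqref{eq:B}.
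\end{prop}

\begin{proof}
Let $\rho\boxtimes\kappa$ be such a component. By Lemma~\ref{lem:trace} and
\eqref{eq:rows}, $\rho$ is a subquotient of some $I'(\tau',\nu')$ with $\nu'>0$ and
$\ell(\tau')<j$. In particular $m\ge1$, and all $K'$-types of $\rho$ have at most
$j$ rows. By Fact~\ref{fact:dual} there are two possibilities:
\begin{enumerate}[(a)]
\item $\rho=J'(\tau,t)$ with $t>0$;
\item $\rho$ is a summand of $I'(\tau,t)$ with $t=0$ and $\ell(\tau)=\frac m2$.
\end{enumerate}
In both cases $\rho$ embeds boundedly into $\calI'(\tau,t)$, by
Lemma~\ref{lem:norm} for $G'$. So $V_{t+d/2}\ne0$ by
Proposition~\ref{prop:singular}. This excludes $\nu_j<0$, and it shows that
$t=\frac m2-j-k$ with $k\in\NN$. In particular $j\le\frac m2$.

Let $t=\frac m2-j-k>0$. Since $\Pi^1$ is semisimple and $J'(\tau,t)$ is the only
irreducible subrepresentation of $I'(\tau,t)$, the multiplicity of
$J'(\tau,t)\boxtimes\kappa$ in $\Pi^1$ is
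$\dim\Hom_H(\Pi^1,\calI_H(\tau\boxtimes\kappa,t))$. This number is given by
Propositions~\ref{prop:singular} and \ref{prop:Vk}. If $\ell(\tau)=j$, it can be
non-zero only for $k=0$, and then $J'(\tau,t)=\Pi'_\tau$. If $\ell(\tau)<j$, then
$J'(\tau,t)$ is the complementary series $I'(\tau,t)$. This accounts for case (a).

In case (b), the $K'$-types of $\Pi'_\tau$ have $\frac m2$ rows, and those of
$\Pi'_\tau\otimes\det$ have $\frac m2+1$ rows. So $j=\frac m2$, and
$\Pi'_\tau\otimes\det$ does not occur in $\Pi^1$. The multiplicity of
$\Pi'_\tau\boxtimes\kappa$ is therefore
$\dim\Hom_H(\Pi^1,\calI_H(\tau\boxtimes\kappa,0))$. Since $\ell(\tau)=j$,
Propositions~\ref{prop:singular} and \ref{prop:Vk} show that this is the
multiplicity of $\kappa$ in $\Sch_{\lambda/\tau}(\CC^d)$.
\end{proof}

\subsection{Multiplicities of the discrete series}

Let $m=2s-1$ be odd. We define $R_{\lambda,\eta}$ by the formula in the
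introduction for every $j$.

\begin{prop}\label{prop:DS}
For $\ell(\eta)=s$, the multiplicity of $\Pi'_\eta\boxtimes\kappa$ in $\Pi|_H$ is
the multiplicity of $\kappa$ in $R_{\lambda,\eta}$.
\end{prop}

\begin{proof}
For a continuous representation $U$ of $H$ on a Hilbert space put
$U_\kappa=\Hom_{O(d)}(\kappa,U^\infty)$. This functor is exact, because smooth
vectors are finite sums of G\aa rding vectors \cite{DM78}.

The infinitesimal character of $\Pi'_\eta$ is
$\chi=(\eta_a+\frac m2-a)_{1\le a\le s}$, and its entries are real and non-zero.
Let $p_{2a}$ denote the power sums. Let $z$ be the central element of
$\calU(\frakg')$ with Harish-Chandra image
\[
 \sum_{a=1}^s\big(p_{2a}-p_{2a}(\chi)\big)^2 .
\]
It commutes with $G'$, since $\frakg'$ is of type $B_s$.

Call a $\CC[z]$-module \emph{split} if it is the direct sum of a \emph{nilpotent
part}, killed by a power of $z$, and a part on which $z$ is bijective. There are
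no non-zero homomorphisms or extensions between modules of these two kinds. Hence
split modules are closed under kernels, cokernels and extensions, and taking the
nilpotent part is exact. Suppose that $U_\kappa$ is split and that its nilpotent
part has finite length. We then write $[U]$ for the multiplicity of $\Pi'_\eta$ as
a composition factor of that part. This number is additive in exact sequences.

If $U$ is admissible of finite length, then $z$ satisfies a polynomial equation on
$U_\kappa$. So $U_\kappa$ is split, and $[U]$ is the multiplicity of
$\Pi'_\eta\boxtimes\kappa$ in $U$. In particular $[F]=0$. By Lemma~\ref{lem:trace}
and Fact~\ref{fact:dual}~(v), only the quotient of $Q_i$ with
$\nu_i-\frac d2-k=\eta_s-\frac12$ contributes to $[Q_i]$. Thus $[Q_i]$ is the
multiplicity of $\kappa$ in
\begin{equation}\label{eq:Qi}
 \Hom_{O(m)}\big(\eta^-\oplus(\eta^-\otimes\det),\sigma_i\big)\otimes
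 S^{\lambda_{i+1}-\eta_s+s-i-1}(\CC^d).
\end{equation}

Next let $U=L^2(X,\sigma_i)$. By \eqref{eq:Plancherel}, its $\kappa$-component is a
finite sum of discrete series and of integrals $\int^\oplus I'(\tau,it)\td t$. On
such an integral $z$ acts by a real polynomial in $t$. This polynomial is positive
on $\RR$, because the infinitesimal character of $I'(\tau,it)$ has an entry whose
square is $-t^2\le0$. Its reciprocal is therefore bounded. The corresponding
multiplication operator commutes with $G'$, so it preserves smooth vectors and
inverts $z$ on them. Hence $U_\kappa$ is split, and $[U]$ is the multiplicity of
$\kappa$ in
\begin{equation}\label{eq:L2i}
 \Ind_{O(d-1)}^{O(d)}\Hom_{O(m+1)}(\Pi'_\eta,\sigma_i).
\end{equation}

Since $m$ is odd, $\nu_i-\frac d2=\lambda_{i+1}+\frac m2-i-1$ is not an integer. By
Lemma~\ref{lem:compare}~(ii) we have exact sequences
\[
 0\to L^2(X,\sigma_i)_\kappa\to(\calI_i)_\kappa\to(Q_i)_\kappa\to0\qquad(0\le i<j).
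\]
So $(\calI_i)_\kappa$ is split. By Corollary~\ref{cor:resolution}, $\Pi_\kappa$ is
split as well, and
\[
 [\Pi]=\sum_{i=0}^{j-1}(-1)^{j-1-i}\big([L^2(X,\sigma_i)]+[Q_i]\big).
\]
By Section~\ref{sec:continuous}, $\Pi|_H$ is the sum of $\calC(W_\lambda)$ and of
irreducible representations. As above, $z$ is bijective on
$\calC(W_\lambda)_\kappa$. So $[\Pi]$ is the multiplicity of
$\Pi'_\eta\boxtimes\kappa$ in $\Pi|_H$. Inserting \eqref{eq:Qi} and \eqref{eq:L2i}
finishes the proof.
\end{proof}

\subsection{Decomposition of the representations}

\begin{thm}\label{thm:BC}
Formula \eqref{eq:B} holds for $1\le j\le\frac{m+1}2$, and formula \eqref{eq:C}
holds for $\frac{m+1}2<j\le\frac{n+1}2$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:continuous} gives the continuous part,
Proposition~\ref{prop:DS} gives the discrete series, and
Proposition~\ref{prop:nonDS} gives all other components. This proves \eqref{eq:C},
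and it proves \eqref{eq:B} for even $m$.

It remains to evaluate $R_{\lambda,\eta}$ for $m=2s-1$ and $j\le s$. Each
$\sigma_i$ with $i<j$ has at most $j-1<s$ rows. The $K'$-types of $\Pi'_\eta$ have
$s$ rows, and so does the $O(m)$-type $\eta^-\otimes\det$. By \eqref{eq:rows} only
the terms $\Hom_{O(m)}(\eta^-,\sigma_i)$ survive. If $j<s$, these vanish too, since
$\ell(\eta^-)=s-1$. If $j=s$, then \eqref{eq:Laplace} with $\tau=\eta^-$ and
$c=\eta_s$ gives $R_{\lambda,\eta}=\Sch_{\lambda/\eta}(\CC^d)$. Both results agree
with \eqref{eq:B}.
\end{proof}

For $d=1$ a skew Schur functor is one-dimensional if the skew diagram has at most
one box in each column, and it is zero otherwise. Write $\sign$ for the
non-trivial character of $O(1)$, and put
$\calC_\tau=\int_{i\RR_+}^\oplus I'(\tau,\nu)\td\nu\boxtimes(\mathbf 1\oplus\sign)$.

\begin{cor}\label{cor:codim1}
Let $m=n-1$. For the unitary principal and complementary series,
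\begin{multline*}
 I(\sigma,\nu)\big|_H\cong\bigoplus_{\tau\prec\sigma}\Big(\calC_\tau\oplus
 \bigoplus_{0\le k<\Real\nu-\frac12}I'(\tau,\nu-\tfrac12-k)\boxtimes
 \sign^{|\sigma|-|\tau|+k}\Big)\\
 \oplus\bigoplus_{\eta\prec\sigma,\ \ell(\eta)=\frac n2}
 \Pi'_\eta\boxtimes(\mathbf 1\oplus\sign),
\end{multline*}
where $\tau$ runs through $\widehat{O(n-1)}$. For $j=\ell(\lambda)\ge1$,
\begin{multline*}
 \Pi_\lambda\big|_H\cong\bigoplus_{\tau\prec\lambda,\ \ell(\tau)<j}\Big(\calC_\tau\oplus
 \bigoplus_{0\le k<\frac{n-1}2-j}I'\big(\tau,\tfrac{n-1}2-j-k\big)\boxtimes
 \sign^{|\lambda|-|\tau|+k}\Big)\\
 \oplus\bigoplus_{\tau\prec\lambda,\ \ell(\tau)=j}
 \Pi'_\tau\boxtimes\sign^{|\lambda|-|\tau|},
\end{multline*}
where the last sum is omitted if $j=\frac{n+1}2$.
\end{cor}

\begin{rem}
Let $\calH^k(\RR^d)$ denote the harmonic polynomials of degree $k$. For
$\lambda=(u+1)$ we have $W_\lambda=\mathbf 1$ and
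$\Sch_{\lambda/(c)}(\CC^d)=S^{u+1-c}(\CC^d)$. With
$S^k(\CC^d)=\bigoplus_i\calH^{k-2i}(\RR^d)$, formula \eqref{eq:B} becomes the second
formula of the main theorem of \cite{MO15}.

The spaces $R_{\lambda,\eta}$ in \eqref{eq:C} can be infinite-dimensional. For
$m=1$, $n\ge3$ and $\lambda=(1,1)$ only $\eta=(1)$ occurs, and
$R_{\lambda,(1)}=\bigoplus_{k\ge1}\calH^k(\RR^d)$. For $n=3$ this describes the
discrete spectrum of the $L^2$-harmonic $2$-forms on hyperbolic $4$-space under
$O_+(1,2)\times O(2)$.
\end{rem}

\appendix

\section{Sobolev spaces}

The trace theorem is used in the following form; see \cite[Section 2.9]{Tri78} and
\cite[Theorem 10.1.1]{AH96}.

\begin{fact}\label{fact:trace}
Let $\nu>0$. The map $u\mapsto(\partial_y^\alpha u|_{y=0})_{|\alpha|<\nu-d/2}$ is
bounded from $L^2_\nu(\RR^m\times\RR^d)$ onto
$\bigoplus_\alpha L^2_{\nu-d/2-|\alpha|}(\RR^m)$. Its kernel is the closure of
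$C_c^\infty(\{y\ne0\})$.
\end{fact}

The last statement includes the case $\nu-\frac d2\in\NN$. It is dual to the fact
that an element of $L^2_{-\nu}$ supported in $\{y=0\}$ has a Fourier transform that
is a polynomial of degree less than $\nu-\frac d2$ in the variable dual to $y$.

The next inequality is of Hardy--Rellich type (compare \cite{Yaf99}). We include a
short proof.

\begin{lem}\label{lem:Hardy}
Let $\nu>0$ and $\nu-\frac d2\notin\NN$. For $u\in C_c^\infty(\RR^d\setminus\{0\})$,
\[
 \int|y|^{-2\nu}|u(y)|^2\td y\lesssim\int|\xi|^{2\nu}|\widehat u(\xi)|^2\td\xi .
\]
\end{lem}

\begin{proof}
Let $k$ be the least element of $\NN$ with $k>\nu-\frac d2$. Let
$u=\sum_{b\in\ZZ}u_b$ be a Littlewood--Paley decomposition, and let $t_b$ be the
Taylor polynomial of $u_b$ at $0$ of degree less than $k$. Since $u$ vanishes near
$0$, we have $u=\sum_b(u_b-t_b)$. We use Bernstein's inequality
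$\|\nabla^lu_b\|_\infty\lesssim2^{b(l+d/2)}\|u_b\|_2$ on the annulus
$A_a=\{|y|\asymp2^{-a}\}$. It gives
\[
 2^{a\nu}\|u_b-t_b\|_{L^2(A_a)}\lesssim2^{-\varepsilon|a-b|}\,2^{b\nu}\|u_b\|_2
\]
for some $\varepsilon>0$. For $b\le a$ this follows from Taylor's formula and
$k+\frac d2>\nu$. For $b>a$ we estimate $u_b$ and $t_b$ separately, using $\nu>0$
and, if $k\ge1$, the inequality $k-1+\frac d2<\nu$. Young's inequality completes
the proof.
\end{proof}

\section{Schur functors}\label{app:Schur}

Let $\lambda,\alpha\in\ZZ^j$ be weakly decreasing. We define
$\Sch_{\lambda/\alpha}(\CC^d)$ as the skew Schur functor obtained after adding the
same large integer to all entries of $\lambda$ and $\alpha$. It is zero unless
$\alpha_a\le\lambda_a$ for all $a$. In the representation ring it is given by the
Jacobi--Trudi determinant \cite[I.5]{Mac95}:
\[
 \Sch_{\lambda/\alpha}(\CC^d)=
 \det\big(S^{\lambda_a-\alpha_b-a+b}(\CC^d)\big)_{1\le a,b\le j}.
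\]

The universal orthogonal characters satisfy
$o_\sigma(x,y)=\sum_\tau o_\tau(x)s_{\sigma/\tau}(y)$, and $o_\tau$ specializes to
the irreducible character of $O(p)$ when $\ell(\tau)\le\frac p2$ \cite{KT87}.
Therefore
\begin{equation}\label{eq:Littlewood}
 \sigma\big|_{O(m)\times O(d)}\cong\bigoplus_\tau\tau\boxtimes\Sch_{\sigma/\tau}(\CC^d)
 \qquad\text{if }\ell(\sigma)\le\tfrac m2 .
\end{equation}

Now let $\ell(\lambda)=j$, $j-1\le\frac m2$ and $\ell(\tau)<j$. Let $c\in\ZZ$ be such
that $(\tau,c)$ is weakly decreasing. Expand the determinant for
$\lambda/(\tau,c)$ along its last column. The minor of the row $i+1$ is the
determinant for $\sigma_i/\tau$. Together with \eqref{eq:Littlewood} this gives
\begin{equation}\label{eq:Laplace}
 \Sch_{\lambda/(\tau,c)}(\CC^d)=\sum_{i=0}^{j-1}(-1)^{j-1-i}
 \Hom_{O(m)}(\tau,\sigma_i)\otimes S^{\lambda_{i+1}-c+j-i-1}(\CC^d).
\end{equation}

\begin{thebibliography}{99}

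\bibitem{AH96} D.~R.~Adams and L.~I.~Hedberg, \emph{Function spaces and potential
theory}, Springer, 1996.

\bibitem{BOO96} T.~Branson, G.~\'Olafsson and B.~\O rsted, \emph{Spectrum generating
operators and intertwining operators for representations induced from a maximal
parabolic subgroup}, J. Funct. Anal. \textbf{135} (1996), 163--205.

\bibitem{CSS01} A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek,
\emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. \textbf{154} (2001),
97--113.

\bibitem{Col85} D.~H.~Collingwood, \emph{Representations of rank one Lie groups},
Pitman, 1985.

\bibitem{DM78} J.~Dixmier and P.~Malliavin, \emph{Factorisations de fonctions et de
vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem{HHO} B.~Harris, H.~He and G.~\'Olafsson, \emph{The continuous spectrum in
discrete series branching laws}, arXiv:1209.4125.

\bibitem{Hir62} T.~Hirai, \emph{On irreducible representations of the Lorentz group
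of $n$-th order}, Proc. Japan Acad. \textbf{38} (1962), 258--262.

\bibitem{Kna86} A.~W.~Knapp, \emph{Representation theory of semisimple groups},
Princeton University Press, 1986.

\bibitem{Kob21} T.~Kobayashi, \emph{Branching laws of unitary representations
associated to minimal elliptic orbits for indefinite orthogonal group $O(p,q)$},
arXiv:1907.07994.

\bibitem{KP16} T.~Kobayashi and M.~Pevzner, \emph{Differential symmetry breaking
operators I. General theory and F-method}, Selecta Math. \textbf{22} (2016),
801--845.

\bibitem{KS15} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations
of rank one orthogonal groups}, Mem. Amer. Math. Soc. \textbf{238} (2015).

\bibitem{KS18} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations
of rank one orthogonal groups II}, Lecture Notes in Math. 2234, Springer, 2018.

\bibitem{KT87} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the
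representation theory of the classical groups of type $B_n$, $C_n$, $D_n$},
J. Algebra \textbf{107} (1987), 466--511.

\bibitem{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Lep77} J.~Lepowsky, \emph{A generalization of the
Bernstein--Gelfand--Gelfand resolution}, J. Algebra \textbf{49} (1977), 496--511.

\bibitem{LOY} G.~Liu, Y.~Oshima and J.~Yu, \emph{Restriction of irreducible unitary
representations of $\mathrm{Spin}(N,1)$ to parabolic subgroups}, arXiv:2010.01026.

\bibitem{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials},
2nd ed., Oxford University Press, 1995.

\bibitem{MO15} J.~M\"ollers and Y.~Oshima, \emph{Restriction of some unitary
representations of $O(1,N)$ to symmetric subgroups}, arXiv:1209.2312.

\bibitem{Ner18} Yu.~A.~Neretin, \emph{After Plancherel formula}, arXiv:1801.08780.

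\bibitem{NO95} Yu.~A.~Neretin and G.~I.~Olshanski, \emph{Boundary values of
holomorphic functions, singular unitary representations of $O(p,q)$, and their
limits as $q\to\infty$}, Zap. Nauchn. Sem. POMI \textbf{223} (1995).

\bibitem{SV11} B.~Speh and T.~N.~Venkataramana, \emph{Discrete components of some
complementary series}, Forum Math. \textbf{23} (2011), 1159--1187.

\bibitem{SZ16} B.~Speh and G.~Zhang, \emph{Restriction to symmetric subgroups of
unitary representations of rank one semisimple Lie groups}, arXiv:1304.2868.

\bibitem{Thi74} E.~Thieleker, \emph{The unitary representations of the generalized
Lorentz groups}, Trans. Amer. Math. Soc. \textbf{199} (1974), 327--367.

\bibitem{Tri78} H.~Triebel, \emph{Interpolation theory, function spaces,
differential operators}, North-Holland, 1978.

\bibitem{Wei21} C.~Weiske, \emph{Branching of unitary $O(1,n+1)$-representations
with non-trivial $(\frakg,K)$-cohomology}, arXiv:2106.13562.

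\bibitem{Yaf99} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich
inequalities}, J. Funct. Anal. \textbf{168} (1999), 121--144.

\end{thebibliography}

\end{document}
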